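\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\bbC{\mathbb{C}}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}
\def\Ad{\mathrm{Ad}\,}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof.} }
\newcommand{\QED}{\qquad\textit{QED}\medskip}

\title{Non-unitary Haagerup--Izumi categories via endomorphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans and Gannon showed that systems of endomorphisms with Haagerup--Izumi fusions, for an abelian group of odd order, correspond to solutions of explicit polynomial equations. They also showed that each solution gives a spherical fusion category, and gave criteria for equivalence and unitarity. We give a short self-contained proof. The fusion rule is reduced to the vanishing of one element of the Leavitt algebra. Simplicity follows from an eigenvalue argument, with no normal forms. One proposition on tensor functors yields the spherical structure and both criteria. It covers non-strict functors too, for which the equivalence criterion acquires a bicharacter when the group is not cyclic.
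\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Many fusion categories of subfactor theory can be built from endomorphisms of a Cuntz algebra. One writes the endomorphisms down on the generators, and existence becomes a finite system of equations. Unitarity then takes care of semisimplicity and of the spherical structure. Conformal field theory also calls for non-unitary categories, beginning with that of the Yang--Lee model, and for these such properties have to be established algebraically.

Evans and Gannon \cite{EG} did this, using Leavitt algebras, for the \textit{Haagerup--Izumi fusions}
\begin{equation}\label{fus}
[\alpha_g][\alpha_h]=[\alpha_{g+h}]\,,\qquad [\alpha_g][\rho]=[\rho][\alpha_{-g}]\,,\qquad [\rho]^2=[\id]+\sum{}_g\,[\alpha_g\rho]\,,
\end{equation}
where $g,h$ run over an abelian group $G$ of odd order. Their Theorem 1 extracts from a system of endomorphisms a matrix $A$ obeying polynomial equations. Their Theorem 2 builds a spherical fusion category from any solution, and decides equivalence and unitarity. The purpose of this paper is to prove both theorems more simply. We keep their numbering.

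The method, and the shape of the formulas, are due to Izumi \cite{Iz1}, who later classified the unitary case \cite{Iz2}. Recently Huang \cite{Hu} and Gannon--Schopieray--Yadav \cite{GSY} solved the equations for every odd cyclic group, and Radchenko--Wheeler \cite{RW} used Leavitt algebras to construct near-group categories. The paper \cite{GSY} also shows that the cube root of unity $\omega$ below is always 1, and that the quartic equation can be traded for a cubic one. In an appendix it extends Theorem 2(a) to arbitrary characteristic. We know that appendix only from its summary in their section 2, which describes the same plan as \cite{EG}; for equivalence and unitarity they quote \cite{EG,Iz2}. None of these results is used here.

The proof is shortened in three places. First, the formula for $\rho^2$ is not checked coefficient by coefficient. Its failure is measured by one element $W$, and a few evaluations force $W=0$; all but one of them are read off from the proof of Theorem 1. Second, the analysis of reduced words in \cite{EG} is replaced by the remark that $y\mapsto s'ys$ has no eigenvalues other than 0 and 1. Semisimplicity is then immediate, and no criterion for it is needed. Third, we compute no duals of morphisms. A single normalisation of tensor equivalences, applied to the double dual, to a given equivalence, and to a $*$-operation, settles all that remains.

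Some of the ingredients are old. Compression by high powers of a generator is a familiar device for Cuntz algebras \cite{Cu,Iz0}, and the last step of Proposition 2 is Frobenius reciprocity. The relations from which Proposition 3 reads off $A$ are essentially those of \cite{EG}. The action of $H^2(G,\bbC^\times)$ on solutions was found by Izumi \cite[Theorem 5.9]{Iz2} in the unitary case.

That action affects the statement of Theorem 2(b). In \cite{EG} the criterion is that the two matrices agree up to a group isomorphism, and the proof there treats the equivalence as strict. We prove that criterion for strict equivalences and all $G$, and for arbitrary equivalences and cyclic $G$ (the case in which \cite{GSY} quote it). In the remaining case we prove that the exact criterion allows $A$ to be multiplied by an alternating bicharacter. To drop the bicharacter there would be to assert that such a multiple of a solution is always a relabelling of it. We do not claim this, and we know no solution for a non-cyclic $G$ of odd order on which to test it.

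\section{The Yang--Lee example}

The first two ideas can be seen when $G$ is trivial. This section is only an illustration, and uses terms defined in the next. Take $a^2+a=1$, $b^2=a$ and
\begin{align*}
\rho(s)&=as+btt\,,&\rho(t)&=bst'+tss'-attt'\,,\\
\rho(s')&=as'+bt't'\,,&\rho(t')&=bts'+ss't'-att't'\,.
\end{align*}
We want $\rho^2(y)$ to equal $\sigma(y)=sys'+t\rho(y)t'$. Expanding $\rho^2(t)$ is unpleasant, but multiplying by $\rho(s')$ first removes one $\rho$:
$$\rho(s')\rho^2(t)=\rho(s'\rho(t))=b\rho(t')=ats'+b(ss'-att')t'=\rho(s')\sigma(t)\,.$$
Identities of this kind will account for most of the coefficients in $\rho^2=\sigma$.

Next, suppose $r$ intertwines $\id$ and $\rho$. Then $s'rs=s'\rho(s)r=ar$, so $s'^nrs^n=a^nr$. In the Leavitt algebra the left side is independent of $n$ for large $n$. Hence $r=0$.

\section{Leavitt algebras and systems of endomorphisms}

Algebras are complex, unital and non-zero, and homomorphisms are unital. A \textit{Leavitt family} in an algebra $\cA$ is a finite collection of elements $x_i,x_i'$ with $x_i'x_j=\delta_{i,j}$ and $\sum_ix_ix_i'=1$. We name it by its unprimed members. Note that $y=0$ as soon as all $yx_i$ vanish, or all $x_i'y$ do.

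Fix an abelian group $G$ of odd order $\nu$. The \textit{Leavitt algebra} $\cL$ is the universal algebra generated by a Leavitt family $s,t_g$ ($g\in G$). It is non-zero, since it acts on any vector space $V\cong V^{\nu+1}$. It is spanned by the products $vw'$, where $v,w$ are words in $s,t_g$ and $w'$ is $w$ reversed and primed.

The endomorphisms of $\cA$ form a strict tensor category, with
$$\Hom(\xi,\eta)=\{r\in\cA: r\xi(y)=\eta(y)r\ \text{ for all }y\}\,.$$
The tensor product of objects is composition, and $r\otimes q=r\xi(q)$ for $r\in\Hom(\xi,\eta)$. We adjoin formal direct sums: objects become tuples, morphisms become matrices, and the lexicographic Kronecker product keeps the category strict.

\stmt{Definition 1.} A \textit{Haagerup--Izumi system} on $\cA$ consists of an action $\alpha$ of $G$, an endomorphism $\rho$ and a Leavitt family $s,t_g$, with two properties. First, $\alpha_g\rho=\rho\alpha_{-g}$ and $\rho^2=\sigma$, where
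\begin{equation}\label{sigma}
\sigma(y)=sys'+\sum{}_g\,t_g\,\alpha_g\rho(y)\,t_g'\,.
\end{equation}
Second, the $2\nu$ objects $\alpha_g,\alpha_g\rho$ have only scalar self-intertwiners, and there are no non-zero intertwiners between different ones. The \textit{category $\cC$ of the system} consists of the formal direct sums of the $\alpha_g\rho^n$, $n\ge0$, which we regard as labelled by $(g,n)$.

\stmt{Lemma 1.} The category $\cC$ is semisimple, with simple objects $\alpha_g,\alpha_g\rho$ and fusions \eqref{fus}. The morphisms between the $\alpha_g\rho^n$ are generated, under composition, tensor product and linear combination, by identities, $s:\id\to\rho^2$, $t_h:\alpha_h\rho\to\rho^2$, and $s',t_h'$ in the reverse directions.

\pf Tensoring these morphisms with $1_{\alpha_g}$ on the left and $1_{\rho^n}$ on the right exhibits $\alpha_g\rho^{n+2}$ as $\alpha_g\rho^n\oplus\bigoplus_h\alpha_{g+h}\rho^{n+1}$. By induction each object is a direct sum of the $2\nu$ objects above, with inclusions and projections built from the listed morphisms. In these coordinates a morphism is just one scalar matrix for each of the $2\nu$ objects.\QED

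In particular idempotents split in $\cC$. The category of \cite{EG} adjoins images of idempotents before direct sums, so it contains $\cC$ as an equivalent full tensor subcategory. We therefore work with $\cC$.

For general terminology see \cite{EGNO}. A \textit{tensor functor} is a linear functor $F$ with coherent isomorphisms $J(\xi,\eta):F\xi\otimes F\eta\to F(\xi\otimes\eta)$, and is \textit{strict} if these are identities. A fusion category is \textit{pivotal} if the double dual is isomorphic to the identity as a tensor functor. The resulting dimension $d$ is a character of the Grothendieck ring, and the category is \textit{spherical} if $d(\xi)=d(\xi^\vee)$ for all simple $\xi$. A \textit{$*$-operation} is a conjugate-linear involution $\Hom(\xi,\eta)\to\Hom(\eta,\xi)$ which reverses composition and preserves $\otimes$. It is \textit{positive} if $r^*r=0$ implies $r=0$. A fusion category is \textit{hermitian} (resp.\ \textit{unitary}) if it is tensor equivalent to a strict one with a (positive) $*$-operation.

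Finally, a bicharacter $\gamma$ of $G$ is \textit{alternating} if $\gamma(g,g)=1$ for all $g$. We use the standard fact that $c\mapsto c(g,h)/c(h,g)$ identifies $H^2(G,\bbC^\times)$ with the group of alternating bicharacters. Since $\nu$ is odd, it follows that each class contains exactly one alternating bicharacter.

\section{Haagerup--Izumi systems: deconstruction}

Put $\delta_\pm=(\nu\pm\sqrt{\nu^2+4})/2$, so that the $\delta_\pm^{-1}$ are the roots of $a^2+\nu a=1$.

\stmt{Theorem 1.} In any Haagerup--Izumi system, the $s,t_g$ can be rescaled (and the $s',t_g'$ inversely) so that
\begin{align}
\alpha_g(s)&=s\,,\quad\alpha_g(s')=s'\,,\quad\alpha_g(t_h)=t_{h+2g}\,,\quad\alpha_g(t_h')=t_{h+2g}'\,,\label{F1}\\
\rho(s)&=as+b\sum{}_g\,t_gt_g\,,\qquad\rho(s')=as'+\omega b\sum{}_g\,t_g't_g'\,,\label{F2}\\
\rho(t_g)&=b\,st_{-g}'+\omega\,t_{-g}ss'+\sum{}_{h,k}\,A_{h+g,k+g}\,t_ht_{g+h+k}t_k'\,,\label{F3}\\
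\rho(t_g')&=\omega b\,t_{-g}s'+\omega^{-1}ss't_{-g}'+\sum{}_{h,k}\,A_{k+g,h+g}\,t_kt_{g+h+k}'t_h'\,.\label{F4}
\end{align}
Here $a=\delta_\pm^{-1}$ for one of the signs, $\omega^3=1$, $\omega b^2=a$, and the complex numbers $A_{g,h}$ satisfy
\begin{gather}
A_{g,h}=\omega A_{-h,g-h}=\omega^{-1}A_{h-g,-g}\,,\label{sym}\\
\sum{}_h\,A_{h,0}=-\omega^{-1}a\,,\label{lin}\\
\sum{}_g\,A_{h+g,k}A_{k,g}=\delta_{h,0}-a\delta_{k,0}\,,\label{quad}\\
\sum_{l,m}A_{l,m}A_{l+g,h}A_{h+m,l+i}A_{i,k+m}=A_{h-g,i-g}\delta_{k,g}-\omega^{-1}a\delta_{h,0}A_{i,k}-\omega aA_{g,h}\delta_{i,0}\,.\label{quart}
\end{gather}

\medskip In particular $\alpha_g$ and $\rho$ preserve the subalgebra generated by the Leavitt family, which is a copy of $\cL$ because $\cL$ is simple \cite{Le}. The sign of $b$ is immaterial, as we may negate $s,s'$.

We first derive \eqref{F1}--\eqref{F4}. The automorphism $\alpha_g$ preserves $\Hom(\id,\rho^2)=\bbC s$, and carries $\Hom(\rho,\rho^2)=\bbC t_0$ to $\Hom(\alpha_{2g}\rho,\rho^2)=\bbC t_{2g}$. So $\alpha_g(s)=\psi(g)s$ for a character $\psi$, and we may rescale so that $t_{2g}=\alpha_g(t_0)$. The primed generators likewise span Hom-spaces, and transform with the inverse scalars.

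Using $\rho^2=\sigma$ twice, we see that $\rho^3$ is the direct sum of $\rho$, the $\alpha_h$, and copies of $\alpha_k\rho$, with respective inclusions $s$, $t_hs$ and $t_ht_{h+k}$. Now $\rho(s)\in\Hom(\rho,\rho^3)$, $\rho(s')\in\Hom(\rho^3,\rho)$ and $\rho(t_0)\in\Hom(\rho^2,\rho^3)$. Hence, for some scalars,
\begin{gather*}
\rho(s)=as+\sum{}_g\,b_gt_gt_g\,,\qquad\rho(s')=a's'+\sum{}_g\,b_g't_g't_g'\,,\\
\rho(t_0)=c\,st_0'+\omega\,t_0ss'+\sum{}_{h,k}\,A_{h,k}t_ht_{h+k}t_k'\,.
\end{gather*}
From \eqref{sigma} we get
\begin{equation}\label{ss}
\sigma(s')\rho(s)=a\,ss'+\sum{}_g\,\psi(g)b_gb_g'\,t_gt_g'\,.
\end{equation}
This must equal $\rho(\rho(s')s)=a'$, so $a'=a=\psi(g)b_gb_g'$. Since $1=\rho(s')\rho(s)=aa'+\sum_gb_gb_g'$, we have $a\ne0$. Applying $\alpha_g$ to $s'\rho(s)=a$ gives $\psi(g)^2=1$, so $\psi=1$. Thus $\rho(s)$ is $G$-invariant, $b_g=b$ is constant, and $b_g'=b'=a/b$. Next,
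\begin{equation}\label{st}
\sigma(s')\rho(t_0)=\omega a\,t_0s'+c\,ss't_0'+b'\sum{}_{h,k}\,A_{k,h}t_kt_{h+k}'t_h'\,.
\end{equation}
This must equal $\rho(\rho(s')t_0)=b'\rho(t_0')$, which determines $\rho(t_0')$. Then $1=s'\rho(t_0')\rho(t_0)s=\omega c/b'$. Rescaling $s$ by $\lambda$ multiplies $b$ by $\lambda$ and divides $c$ by $\lambda$, so we can arrange $c=b$. Now $b'=\omega b$ and $a=\omega b^2$, and we have \eqref{F1}--\eqref{F4}, the last two for $g=0$. Applying $\alpha_{-g/2}$ gives them for all $g$.

The equations come from the next lemma, which is stated so that it can also be used in reverse.

\stmt{Lemma 2.} Let $s,t_g$ be a Leavitt family, let $a,b,\omega$ be non-zero with $a=\omega b^2$, and let $A$ be any matrix.

\smallskip\noindent(i) The right sides of \eqref{F2}--\eqref{F4} form a Leavitt family iff $a^2+\nu a=1$, $\sum_hA_{0,h}=-\omega a$, and \eqref{lin} and \eqref{quad} hold.

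\smallskip\noindent Suppose moreover that $\alpha,\rho$ obey \eqref{F1}--\eqref{F4} and $\alpha_g\rho=\rho\alpha_{-g}$. Define $\sigma$ by \eqref{sigma}, and put $D=\rho^2(t_0)-\sigma(t_0)$. Then:

\smallskip\noindent(ii) $\rho^2(s')=\sigma(s')$;

\smallskip\noindent(iii) $\rho(s')D=0$ iff $\omega^3=1$ and \eqref{sym} holds;

\smallskip\noindent(iv) $t_{g+h}'t_g'\,D\,t_kt_{k+i}=0$ for all $g,h,i,k$ iff \eqref{quart} holds.

\pf (i) Denote the right sides by $\rho(s),\rho(s'),\rho(t_g),\rho(t_g')$. Consider the rows $\mathbf u=(s,\,t_gs,\,t_gt_h)$ and $\mathbf v=(\rho(s),\,\rho(t_g)s,\,\rho(t_g)t_h)$, with the corresponding primed columns $\mathbf u',\mathbf v'$. Then $\mathbf u$ is a Leavitt family, and $\rho(s),\rho(t_g)$ is one iff $\mathbf v$ is. We have
\begin{align*}
\rho(t_g)s&=\omega t_{-g}s\,,&\rho(t_g)t_{k-g}&=b\delta_{k,0}s+\sum{}_h\,A_{h+g,k}t_ht_{h+k}\,,\\
s'\rho(t_g')&=\omega^{-1}s't_{-g}'\,,&t_{k-g}'\rho(t_g')&=\omega b\delta_{k,0}s'+\sum{}_h\,A_{k,h+g}t_{h+k}'t_h'\,.
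\end{align*}
So $\mathbf v=\mathbf uM$ and $\mathbf v'=M'\mathbf u'$ for square scalar matrices $M,M'$. The relation $\mathbf v'\mathbf v=I$ reads $M'M=I$, and this implies $MM'=I$, i.e.\ $\mathbf v\mathbf v'=1$. The entries of $\mathbf v'\mathbf v$ which do not visibly agree with those of $I$ are
\begin{gather*}
\rho(s')\rho(s)=a^2+\nu a\,,\qquad t_{k-f}'\rho(t_f')\rho(t_g)t_{k-g}=a\delta_{k,0}+\sum{}_h\,A_{h+g,k}A_{k,h+f}\,,\\
\rho(s')\rho(t_g)t_{-g}=b\Big(a+\omega\sum{}_h\,A_{h,0}\Big)\,,\qquad t_{-g}'\rho(t_g')\rho(s)=b\Big(\omega a+\sum{}_h\,A_{0,h}\Big)\,.
\end{gather*}
Equating them to $1,\delta_{f,g},0,0$ gives (i).

(ii) The expansions \eqref{ss} and \eqref{st} did not use $\rho^2=\sigma$. With the present coefficients they say $\sigma(s')\rho(s)=a=\rho^2(s')\rho(s)$ and $\sigma(s')\rho(t_0)=\omega b\rho(t_0')=\rho^2(s')\rho(t_0)$. Both $\sigma$ and $\rho^2$ commute with $\alpha$, so the second identity holds for every $t_g$. Now cancel the Leavitt family $\rho(s),\rho(t_g)$.

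(iii) Compare the linearly independent monomials in
\begin{align*}
\rho(s')\rho^2(t_0)=b\rho(t_0')&=a\,t_0s'+\omega^{-1}b\,ss't_0'+b\sum{}_{h,k}\,A_{k,h}t_kt_{h+k}'t_h'\,,\\
\rho(s')\sigma(t_0)&=a\,t_0s'+\omega b\sum{}_h\,t_h'\rho(t_{-2h})t_h'\\
&=a\,t_0s'+\omega^2b\,ss't_0'+\omega b\sum{}_{h,k}\,A_{-h,k-h}t_kt_{h+k}'t_h'\,.
\end{align*}
This gives $\omega^3=1$ and the first equality in \eqref{sym}. The second follows by iterating the first.

(iv) Apply $\rho$ to \eqref{F3} with $g=0$, and use $t_{g+h}'t_g'\rho(s)=b\delta_{h,0}$ and $t_{g+h}'t_g'\rho(t_l)=A_{l+g,h}t_{h-l}'$. We obtain
\begin{align}
t_{g+h}'t_g'D={}&b^2\delta_{h,0}\rho(t_0')+\omega bA_{g,h}t_h\rho(s')\nonumber\\
&+\sum{}_{l,m}\,A_{l,m}A_{l+g,h}\,t_{h-l}'\rho(t_{l+m})\rho(t_m')-t_{g+h}'\rho(t_{-2g})t_g'\,.\label{ttD}
\end{align}
Multiply on the right by $t_kt_{k+i}$, using
$$\rho(s')t_kt_{k+i}=\omega b\delta_{i,0}\,,\quad\rho(t_m')t_kt_{k+i}=A_{i,k+m}t_{i-m}\,,\quad t_p'\rho(t_n)t_q=A_{p+n,q+n}t_{n+p+q}\,.$$
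The result is $t_{h+i}$ times
$$\omega^{-1}a\delta_{h,0}A_{i,k}+\omega aA_{g,h}\delta_{i,0}+\sum{}_{l,m}\,A_{l,m}A_{l+g,h}A_{h+m,l+i}A_{i,k+m}-\delta_{k,g}A_{h-g,i-g}\,,$$
whose vanishing is \eqref{quart}.\QED

In a Haagerup--Izumi system $\rho$ is an endomorphism and $D=0$. So (i), (iii) and (iv) complete the proof of Theorem 1.

\section{Haagerup--Izumi systems: reconstruction}

Write $A^\dagger_{g,h}=\overline{A_{h,g}}$ and $(\gamma A)_{g,h}=\gamma(g,h)A_{g,h}$.

\stmt{Theorem 2.} Let $G$ be an abelian group of odd order $\nu$.

\smallskip\noindent\textbf{(a)} Let $a=\delta_\pm^{-1}$, $\omega^3=1$ and $\omega b^2=a$, and let $A$ satisfy \eqref{sym}--\eqref{quart}. Then \eqref{F1}--\eqref{F4} define a Haagerup--Izumi system on $\cL$. Its category $\cC(G;\pm,\omega,A)$ is a strict spherical fusion category with fusions \eqref{fus}. Up to isomorphism its simple objects are the $\alpha_g$, of dimension 1, and the $\alpha_g\rho$, of dimension $\delta_\pm$.

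\smallskip\noindent\textbf{(b)} Two categories $\cC(G^{(i)};\pm^{(i)},\omega^{(i)},A^{(i)})$ are tensor equivalent iff their signs agree, $\omega^{(1)}=\omega^{(2)}$, and
$$A^{(1)}_{g,h}=\gamma(g,h)\,A^{(2)}_{\pi g,\pi h}\qquad(g,h\in G^{(1)})$$
for an isomorphism $\pi:G^{(1)}\to G^{(2)}$ and an alternating bicharacter $\gamma$. There is a strict equivalence iff this holds with $\gamma=1$. For cyclic groups $\gamma=1$ automatically.

\smallskip\noindent\textbf{(c)} $\cC(G;\pm,\omega,A)$ is hermitian iff $A=A^\dagger$. It is unitary iff $A=A^\dagger$ and the sign is $+$.

\subsection{The fusion rule}

By \eqref{sym} we have $A_{0,h}=\omega^{-1}A_{h,0}$, so \eqref{lin} gives $\sum_hA_{0,h}=-\omega a$. By Lemma 2(i), $\rho$ extends to an endomorphism of $\cL$. Clearly \eqref{F1} defines an action of $G$, and shifting the summation indices in \eqref{F2}--\eqref{F4} shows $\alpha_g\rho=\rho\alpha_{-g}$.

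A symmetry will halve the work. Let $*$ be the conjugate-linear anti-automorphism of $\cL$ with
$$s^*=\pm s'\,,\qquad s'^*=\pm s\,,\qquad t_g^*=t_g'\,,\qquad t_g'^*=t_g\,,$$
where $\pm$ is the sign of $a=\delta_\pm^{-1}$. It is an involution commuting with $\alpha$. Since $\overline b=\pm\omega b$, the endomorphism $\rho^\dagger(y)=\rho(y^*)^*$ is given by \eqref{F2}--\eqref{F4} with $A^\dagger$ in place of $A$. Also $A^\dagger$ satisfies \eqref{sym}.

\stmt{Proposition 1.} $\rho^2=\sigma$.

\pf Lemma 2(ii),(iii) and $G$-equivariance give
$$\rho^2(s')=\sigma(s')\,,\qquad\rho(s')\rho^2(t_g)=\rho(s')\sigma(t_g)\,.$$
They give the same for $\rho^\dagger$, and applying $*$ turns those identities into
$$\rho^2(s)=\sigma(s)\,,\qquad\rho^2(t_g')\rho(s)=\sigma(t_g')\rho(s)\,.$$
Let $x$ run over $s$ and the $t_g$, and put
$$W=\sum{}_x\,\big(\rho^2(x)-\sigma(x)\big)\sigma(x')=\sum{}_x\,\rho^2(x)\big(\sigma(x')-\rho^2(x')\big)\,.$$
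Both sums equal $\sum_x\rho^2(x)\sigma(x')-1$. Since $W\sigma(x)=\rho^2(x)-\sigma(x)$ and $\rho^2(x')W=\sigma(x')-\rho^2(x')$, it suffices to show $W=0$. The four identities above give
\begin{equation}\label{W}
W\sigma(s)=\sigma(s')W=W\rho(s)=\rho(s')W=0\,.
\end{equation}

One more evaluation is needed. Multiply \eqref{ttD} on the right by $t_ks$, using $\rho(s')t_ks=0$, $\rho(t_m')t_ks=\omega^{-1}\delta_{m,-k}s$ and $\rho(t_n)s=\omega t_{-n}s$. This gives
$$t_{g+h}'t_g'Dt_ks=\delta_{h,k}\Big(\omega a\delta_{k,0}+\sum{}_l\,A_{l,-k}A_{l+g,k}-\omega\delta_{g,k}\Big)s\,,$$
which is 0 by \eqref{quad}, because $A_{l,-k}=\omega A_{k,l+k}$. Together with Lemma 2(iv), this shows $t_f't_g'Dt_k=0$ for all $f,g,k$.

Now $D=W\sigma(t_0)$, so equivariance and $W\sigma(s)=0$ give $t_f't_g'W\sigma(x)t_k=0$ for every $x$. But $\sigma(x)t_k=t_k\,\alpha_k\rho(x)$, and the $\alpha_k\rho(x)$ form a Leavitt family. Hence $t_f't_g'Wt_k=0$. From here \eqref{F2} and \eqref{W} finish the proof. First, $a\,t_f't_g'Ws=t_f't_g'W\rho(s)=0$, so $t_f't_g'W=0$. Then
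$$a\,s'W=\rho(s')W=0\,,\qquad a\,s't_g'W=\rho(s')t_g'W=t_g'\sigma(s')W=0\,.$$
As $s,t_gs,t_gt_f$ is a Leavitt family, $W=0$.\QED

\subsection{Simplicity and rigidity}

\stmt{Proposition 2.} We have $\Hom(\alpha_g,\alpha_h\rho)=\Hom(\alpha_h\rho,\alpha_g)=0$ and $\Hom(\alpha_g,\alpha_h)=\Hom(\alpha_g\rho,\alpha_h\rho)=\bbC\delta_{g,h}$.

\pf Let $\Phi(y)=s'ys$. For words $v,w$ and all large $n$, $\Phi^n(vw')$ is 0 unless $v=s^i$ and $w=s^j$, in which case it is $s^{i-j}$ or $s'^{\,j-i}$. So for each $y\in\cL$ the sequence $\Phi^n(y)$ is eventually constant, with final value in $\bbC[s]+\bbC[s']$. Since $a\ne0,1$, it follows that $\Phi(r)=ar$ only for $r=0$.

If $r\in\Hom(\alpha_g,\alpha_h\rho)$, then $\Phi(r)=s'\rho(s)r=ar$. If $r\in\Hom(\alpha_h\rho,\alpha_g)$, then $\Phi(r)=r\rho(s')s=ar$. In both cases $r=0$.

If $r\in\Hom(\alpha_g,\alpha_h)$, then $\Phi(r)=r$, so $r\in\bbC[s]+\bbC[s']$. Also $r=\alpha_h(t_0')\,r\,\alpha_g(t_0)=t_{2h}'rt_{2g}$. The last expression kills positive powers of $s$ and $s'$, so $r\in\bbC\delta_{g,h}$.

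If $r\in\Hom(\alpha_g\rho,\alpha_h\rho)$, then $rs\in\Hom(\alpha_g,\alpha_h\rho^2)$. By Proposition 1 and the previous cases, $rs=\lambda s$ with $\lambda\in\bbC\delta_{g,h}$. As $r$ commutes with $\rho(s')$, we get $ar=r\rho(s')s=\rho(s')rs=a\lambda$.\QED

So we have a Haagerup--Izumi system, and Lemma 1 applies. The object $\alpha_g$ has two-sided dual $\alpha_{-g}$, with evaluation and coevaluation 1. The object $\rho$ is self-dual, with coevaluation $s$ and evaluation $a^{-1}s'$, because $s'\rho(s)=\rho(s')s=a$. Duals pass to tensor products and direct sums. Thus $\cC(G;\pm,\omega,A)$ is a strict fusion category.

\subsection{Tensor equivalences and the spherical structure}

Let $\cC=\cC(G;\pm,\omega,A)$, and let $\tilde\cC$ be a second such category for the same $G$, with data marked by tildes. Let $F:\cC\to\tilde\cC$ be a tensor equivalence with $F(\alpha_g)\cong\tilde\alpha_g$ and $F(\rho)\cong\tilde\rho$. Choose isomorphisms $\phi_g:\tilde\alpha_g\to F(\alpha_g)$, with $\phi_0$ the unit constraint. They turn the $J(\alpha_g,\alpha_h)$ into a scalar 2-cocycle. Let $\gamma$ be the alternating bicharacter in its class.

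\stmt{Proposition 3.} We have $a=\tilde a$, $\omega=\tilde\omega$ and $A=\gamma\tilde A$. If $\tilde\cC=\cC$ and $\gamma=1$, then $F$ is isomorphic to the identity as a tensor functor.

\pf Rescale the $\phi_g$ so that the cocycle is $\gamma$ itself, and choose an isomorphism $\phi:\tilde\rho\to F(\rho)$. Identify $\tilde\alpha_g\tilde\rho^n$ with $F(\alpha_g\rho^n)$ by means of $\phi_g\otimes\phi^{\otimes n}$ and $J$. This replaces $F$ by an isomorphic functor for which $J(\xi,\rho)=1$, for all $\xi=\alpha_g\rho^n$. Coherence is the identity
$$J(\xi\eta,\zeta)\,J(\xi,\eta)=J(\xi,\eta\zeta)\,\tilde\xi(J(\eta,\zeta))\,.$$
Taking $\zeta=\rho$ gives $J(\xi,\eta\rho)=J(\xi,\eta)$. Put $\chi(h)=J(\rho,\alpha_h)$, a scalar because $\rho\alpha_h$ is simple. The triples $(\alpha_{-g},\rho,\alpha_h)$ and $(\rho,\alpha_g,\alpha_h)$ give
$$J(\rho\alpha_g,\alpha_h)=\gamma(g,h)\chi(h)\,,\qquad J(\rho\alpha_g,\alpha_h)\chi(g)=\chi(g+h)\gamma(g,h)\,,$$
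so $\chi$ is a character. Multiplying the $\phi_g$ by a character $\psi$ multiplies $\chi$ by $\psi^2$, so we may assume $\chi=1$. The triple $(\xi,\rho,\alpha_h)$ now gives $J(\xi\rho,\alpha_h)=J(\xi,\alpha_{-h})$. Altogether,
\begin{equation}\label{J}
J(\alpha_g\rho^m,\alpha_h\rho^n)=\gamma\big(g,(-1)^mh\big)\,.
\end{equation}

By Lemma 1, $F(s)=\lambda s$ and $F(t_g)=\mu_gt_g$ for non-zero scalars $\lambda,\mu_g$, and the primed generators get the inverse scalars. By naturality of $J$, the functor $F$ preserves a tensor product of morphisms up to the ratio of the values of \eqref{J} at the target and the source. For $t_{2g}=1_{\alpha_g}\otimes t_0\otimes1_{\alpha_{-g}}$ all these values are 1, so $\mu_g$ is constant. Rescaling $\phi$, which does not change \eqref{J}, makes $\mu_g=1$.

Now apply $F$ to the following instances of \eqref{F2} and \eqref{F3}:
\begin{gather*}
(s'\otimes1_\rho)(1_\rho\otimes s)=a\,,\qquad(1_\rho\otimes t_0)s=\omega(t_0\otimes1_\rho)s\,,\qquad(t_0'\otimes1_\rho)(1_\rho\otimes s)=bt_0\,,\\
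(1_{\alpha_h}\otimes t_{k-h}')(t_h'\otimes1_\rho)(1_\rho\otimes t_0)t_k=A_{h,k}\,.
\end{gather*}
The only non-trivial ratio is $\gamma(h,k-h)=\gamma(h,k)$, from $1_{\alpha_h}\otimes t_{k-h}'$. Hence $a=\tilde a$, $\omega=\tilde\omega$, $b=\lambda\tilde b$ and $A=\gamma\tilde A$.

If $\tilde\cC=\cC$ and $\gamma=1$, then $\lambda=1$ and \eqref{J} is trivial. By Lemma 1, $F$ is then the identity tensor functor on the $\alpha_g\rho^n$. So it is isomorphic to the identity on their direct sums.\QED

Apply this to the double dual. It fixes each simple object up to isomorphism. It has $\gamma=1$, because the evaluations and coevaluations of the $\alpha_g$ are all 1. So $\cC$ is pivotal.

The dimensions satisfy $d(\rho)^2=1+d(\rho)\sum_gd(\alpha_g)$, so $d(\rho)\ne0$. Then $\alpha_g\rho=\rho\alpha_{-g}$ gives $d(\alpha_{2g})=1$, so every $d(\alpha_g)$ is 1. The $\alpha_g\rho$ are self-dual, and therefore $\cC$ is spherical. With the duality $(s,a^{-1}s')$, the pivotal structure is a scalar $\kappa$ on $\rho$, and the left and right traces of $1_\rho$ are $\kappa a^{-1}$ and $\kappa^{-1}a^{-1}$. Both equal $d(\rho)$, so $d(\rho)^2=\delta_\pm^2$. Comparing $d(\rho)^2=1+\nu d(\rho)$ with $\delta_\pm^2=1+\nu\delta_\pm$ gives $d(\rho)=\delta_\pm$. This proves (a).

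\subsection{Equivalence and unitarity}

Turn to (b). A tensor equivalence $F$ induces an isomorphism $\pi$ between the groups of invertible objects, and $F(\rho)\cong\alpha_f\rho$ for some $f$. Composing with the strict automorphism $\xi\mapsto\alpha_{-f/2}\,\xi\,\alpha_{f/2}$, we may take $f=0$. After relabelling by $\pi$, Proposition 3 gives the stated conditions. If $F$ is strict, then $F(\alpha_g)^{\otimes\nu}$ is the unit object itself. This forces $F(\alpha_g)=\alpha_{\pi g}$, and so $\gamma=1$.

Conversely, suppose the conditions hold with $\gamma=1$. Then $t_g\mapsto t_{\pi g}$, with $s\mapsto s$ or $-s$ to match the choices of $b$, is an isomorphism of Leavitt algebras carrying one system to the other. It gives a strict equivalence.

It remains to show, for any solution $A$ and any $\gamma$, that $\gamma A$ is a solution giving an equivalent category. On $\bbC^G$ define $U_ge_h=\gamma(g,h)e_{g+h}$ and $Pe_h=e_{-h}$, so that $U_gU_h=\gamma(g,h)U_{g+h}$ and $PU_gP=U_{-g}$. The matrices $R_g=U_gP$ satisfy
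$$R_g^2=1\,,\qquad U_gR_hU_g^{-1}=R_{h+2g}\,,\qquad R_0=\gamma(h,k)R_hR_{h+k}R_k\,.$$
On the algebra $\cL\otimes M_\nu(\bbC)$ put
$$\hat\alpha_g=\alpha_g\otimes\Ad U_g\,,\qquad\hat\rho=\rho\otimes\Ad P\,,\qquad\hat s=s\otimes1\,,\qquad\hat t_g=t_g\otimes R_g\,,$$
with $\hat s'=s'\otimes1$ and $\hat t_g'=t_g'\otimes R_g$. These obey the first condition of Definition 1. The functor $\xi\mapsto\xi\otimes\id$ is a fully faithful strict tensor functor, and $\hat\alpha_g\hat\rho^n$ is isomorphic to $\alpha_g\rho^n\otimes\id$, the two differing by an inner automorphism. So we have a Haagerup--Izumi system whose category is tensor equivalent to $\cC(G;\pm,\omega,A)$.

The three identities for $R_g$ show that this system satisfies \eqref{F1}--\eqref{F4} with $\gamma A$ in place of $A$. (It is enough to check the last two for $g=0$.) By Lemma 2, $\gamma A$ is a solution. The homomorphism $s\mapsto\hat s$, $t_g\mapsto\hat t_g$ on $\cL$ intertwines the endomorphisms defined by $\gamma A$ with $\hat\alpha_g,\hat\rho$, and it matches the generating morphisms of Lemma 1. It therefore defines a strict tensor functor from $\cC(G;\pm,\omega,\gamma A)$ to the category of the new system. This functor is bijective on simple objects, so it is an equivalence. This proves (b).

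Finally, turn to (c). The involution $*$ carries our system to the one given by $\alpha,\rho^\dagger$. So $A^\dagger$ is a solution, and $*$ defines a conjugate-linear, arrow-reversing, strict tensor isomorphism
\begin{equation}\label{star}
\cC(G;\pm,\omega,A)\longrightarrow\cC(G;\pm,\omega,A^\dagger)\,.
\end{equation}
If $A=A^\dagger$, this is a $*$-operation. If moreover the sign is $+$, it exchanges the inclusions and projections in the proof of Lemma 1. It then acts as the usual adjoint on the scalar matrices there, and so is positive.

Conversely, suppose $\cC$ is hermitian. The $*$-operation gives a conjugate-linear, arrow-reversing tensor autoequivalence of $\cC$ which fixes objects up to isomorphism. Composing with \eqref{star} gives a tensor equivalence to which Proposition 3 applies, so $A=\gamma A^\dagger$. Taking adjoints gives $A^\dagger=\gamma A$, hence $A=\gamma^2A$. As $\gamma$ has odd order, $A=\gamma A=A^\dagger$.

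Suppose the $*$-operation is positive, and transport $\rho,s,s'$ to the category carrying it. The hermitian form $x^*y$ on $\Hom(\rho,\rho^3)$ has no non-zero null vector, so it is definite. Write $s^*=cs'$, where $c=s^*s\ne0$. For $x=s\otimes1_\rho$ and $y=1_\rho\otimes s$ we have $x^*x=y^*y=c$ and $x^*y=ca$. The Cauchy--Schwarz inequality gives $|a|\le1$. Since $|\delta_-|<1$, the sign is $+$. This completes the proof of Theorem 2.

\end{document}
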